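# On fat closed $P$-sets in the space $\omega^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that $\omega^*$ contains a fat closed $P$-set (equivalently, that there is a non-meager $P$-filter) whenever some unbounded, countably directed, arithmetically closed family of reals omits a real. Hence such a set exists if $\operatorname{cof}([\kappa]^\omega)=\kappa$ for at least one $\kappa$ with $\mathfrak d\le\kappa<\mathfrak c$. It also exists in every proper forcing extension with a new real and no dominating real.

Frankiewicz, Shelah and Zbierski [F-S-Z] built a model in which no nonempty closed $P$-set of $\omega^*$ is ccc. Their forcing rests on a consequence of ccc which they call fatness, and one would like to know whether fat $P$-sets can be eliminated too. This is the problem of Just, Mathias, Prikry and Simon [J-M-P-S]: does ZFC prove that there is a non-meager $P$-filter? Its topological forms are given in [K-M-Z], and it is still listed as open in [Me].

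Such filters are known to exist if there is a $P$-point, if $\mathfrak t=\mathfrak b$, if $\mathfrak b<\mathfrak d$, or if $\operatorname{cof}([\mathfrak d]^\omega)=\mathfrak d$ (see [J-M-P-S] and [B-J], 4.4.C). The last condition lets an induction of length $\mathfrak d$ deal with all countable subfamilies, and its failure requires large cardinals. We dispense with that induction. Given a family $M$ as in the abstract and a real $r\notin M$, we define four ideals explicitly and show that one of them works. Which one depends on how well $r$ can be predicted from $M$.

The problem itself is not settled here. We reduce it to the case in which $\mathfrak d<\mathfrak c$ and $\mathfrak c$ is the least $\kappa\ge\mathfrak d$ with $\operatorname{cof}([\kappa]^\omega)=\kappa$. We also show that the method of [F-S-Z] cannot give a negative answer, whatever the ground model.

Some ingredients are borrowed. The ideal of Lemma 2.1 imitates names of vanishing probability in a random extension (compare the Solovay measures in [BN-S]). Mixtures of measures are standard in algorithmic randomness. Predictors come from [Bl], and the ideal of Lemma 2.3 is a relative of Raisonnier's filter [R].

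**Sec.1.** Ideals on $\omega$ are proper and contain the finite sets. Nonempty closed $P$-sets in $\omega^*$ correspond to $P$-ideals, that is, to ideals $I$ such that

$$\text{for all } A_0,A_1,\ldots\in I \text{ there is an } A\in I \text{ with } A_n\subseteq_* A \text{ for each } n. \tag{1.1}$$

As in [F-S-Z], a $P$-ideal $I$, and the corresponding $P$-set, is *fat* if

$$A_n\in I \text{ and } \min A_n\to\infty \text{ imply } \bigcup_{n\in Z}A_n\in I \text{ for some infinite } Z. \tag{1.2}$$

By a *partition* we mean a partition of $\omega$ into consecutive finite intervals $J_n=[j_n,j_{n+1})$. For $P$-ideals, (1.2) is equivalent to

$$\text{for every partition, some member of } I \text{ includes infinitely many } J_n. \tag{1.3}$$

Indeed, (1.3) is the case $A_n=J_n$ of (1.2). Conversely, given $A_n$ as in (1.2), take $A$ as in (1.1). The sets $A_n\setminus A$ are finite and move off to infinity, so there is a partition whose intervals include such sets for distinct indices $n$. Now (1.3) gives (1.2). By Talagrand's theorem [T], (1.3) says exactly that $I$ is non-meager.

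Countable objects are identified with reals by the usual coding. A *measure* is a finite Borel measure $\nu$ on $2^\omega$, coded by rational approximations to the values $\nu([s])$, $s\in2^{<\omega}$.

**Definition.** *A nonempty set $M$ of reals is a ground if*

1. *every real arithmetical in finitely many members of $M$ belongs to $M$;*
2. *for every countable $X\subseteq M$, all members of $X$ are recursive in a single member of $M$.*

We call $M$ unbounded or dominating if $M\cap\omega^\omega$ is such under $\le_*$. The reals of $V$ form a ground in each proper forcing extension of $V$.

Let $M$ be a ground, and let $C$ be a class defined by an arithmetical formula with parameters in $M$. Then

$$\text{each nonempty countable subset of } C\cap M \text{ is listed in a sequence } \langle o_i:i<\omega\rangle\in M \text{ of members of } C. \tag{1.4}$$

To see this, take $u\in M$ computing the parameters and the given objects, and list all members of $C$ recursive in $u$. This list is arithmetical in $u$. It may, of course, contain other objects besides the given ones.

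If $\langle\nu^i:i<\omega\rangle\in M$ is a list of measures, then $\nu=\sum_i2^{-i}\nu^i/(1+\nu^i(2^\omega))$ is a measure in $M$. Hence

$$\text{for any measures } \nu^0,\nu^1,\ldots\in M \text{ there are } \nu\in M \text{ and } c_i>0 \text{ with } \nu\ge c_i\nu^i. \tag{1.5}$$

Assume now that $M$ is dominating. A *gauge* is a nondecreasing unbounded function $w:\omega\to\omega\setminus\{0\}$ which belongs to $M$. We have:

$$\text{if each of } u_0,u_1,\ldots \text{ tends to infinity, then some gauge } w \text{ satisfies } w\le_*u_i \text{ for all } i. \tag{1.6}$$

Here the $u_i$ need not be in $M$. Choose a strictly increasing $g\in M$ such that $u_i(k)>n$ whenever $i\le n$ and $k\ge g(n)$, and put $w(k)=\max(1,|\{n:g(n)\le k\}|)$.

Finally, for any partition there is a $g\in M$ such that each $[k,g(k))$ includes one of its intervals. Iterating $g$, we get a partition in $M$ each interval of which includes an interval of the given one. Therefore

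$$\text{it suffices to verify (1.3) for partitions belonging to } M. \tag{1.7}$$

**Sec.2.** Until Theorem 2.6, fix a dominating ground $M$ and a real $r\in2^\omega\setminus M$. For a measure $\nu$ put

$$\nu_k=\nu([r|k]).$$

This sequence is nonincreasing. One of the following cases holds.

**(A)** There is a gauge $w$ such that $w(k)\nu_k$ is bounded for every measure $\nu\in M$.

**(B)** Case (A) fails, and there is a gauge $w$ such that no measure $\nu\in M$ has $w(k)\nu_k\to\infty$.

**(C)** For every gauge $w$ there is a measure $\nu\in M$ with $w(k)\nu_k\to\infty$.

**Lemma 2.1.** *In case (A) there is a fat $P$-ideal.*

**Proof.** Let $w$ witness (A). For a finite $S\subseteq2^{<\omega}$ put $\|S\|=\sum_{s\in S}1/w(|s|)$. Call a sequence $W=\langle W_k:k<\omega\rangle$ of such sets *small* if $\|W_k\|\to0$, and let

$$X(W)=\{k:\ \text{some } s\in W_k \text{ is an initial segment of } r\}.$$

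Let $I$ consist of the sets almost contained in $X(W)$ for some small $W\in M$.

By (1.4), any countably many small sequences from $M$ occur in a list $\langle W^i:i<\omega\rangle\in M$ of small sequences. Choose, arithmetically, $k_0<k_1<\ldots$ so that $\|W^i_k\|\le2^{-i}$ for $k\ge k_i$, and put

$$W_k=\bigcup\{W^i_k:\ k_i\le k\}.$$

For every $N$ we have $\|W_k\|\le\sum_{i<N}\|W^i_k\|+2^{1-N}$, so $W\in M$ is small. Also $X(W^i)\subseteq_*X(W)$ for all $i$. This proves (1.1) and closure under finite unions.

Suppose that $X(W)$ is cofinite for some small $W\in M$. Choose, arithmetically, $l_0<l_1<\ldots$ with $\|W_{l_j}\|\le4^{-j}$. Let $\delta_s$ be the unit mass at $s^\frown0^\omega$. Then

$$\nu=\sum_j2^j\sum_{s\in W_{l_j}}\frac{\delta_s}{w(|s|)}$$

is a measure in $M$, of total mass at most $2$. For almost every $j$ there is a $k$ with $r|k\in W_{l_j}$, and then $w(k)\nu_k\ge2^j$. This contradicts (A), so $I$ is proper.

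Finally, let $\langle J_n\rangle\in M$ be a partition, and let $\langle s_n\rangle$ enumerate $2^{<\omega}$ recursively without repetitions. Put $W_k=\{s_n\}$ for $k\in J_n$. Then $W\in M$ is small, and $X(W)$ includes $J_n$ for each of the infinitely many $n$ with $s_n\subseteq r$. By (1.7), $I$ is fat. QED

**Lemma 2.2.** *In case (B) there is a fat $P$-ideal.*

**Proof.** Let $w$ witness (B). Let $I$ consist of the sets $X$ for which there is a measure $\nu\in M$ such that

$$\{k\in X:\ w(k)\nu_k<N\}\ \text{ is finite for every } N.$$

By (B), $\omega\notin I$.

Let $X_0,X_1,\ldots\in I$. By (1.5), a single $\nu\in M$ witnesses this for all $X_i$. Put

$$X=\bigcup_i\{k\in X_i:\ w(k)\nu_k\ge i\}.$$

Then $X_i\subseteq_*X$ for all $i$. Those $k\in X$ with $w(k)\nu_k<N$ lie in $X_0\cup\ldots\cup X_{N-1}$, so there are finitely many of them. Thus $X\in I$, and $I$ is a $P$-ideal.

Let $\langle J_n\rangle\in M$ be a partition. Define a gauge $v$ by $v(k)=1$ on $J_0$ and

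$$v(k)=\lfloor\sqrt{w(j_n)}\rfloor\quad\text{for } k\in J_{n+1}.$$

Since (A) fails, $v(k)\nu_k$ is unbounded for some measure $\nu\in M$. So the set $Z$ of those $n$ for which some $k\in J_{n+1}$ has $v(k)\nu_k\ge1$ is infinite. For such $n$ and $k$, and for every $l\in J_n$,

$$w(l)\nu_l\ge w(j_n)\nu_k\ge\sqrt{w(j_n)}.$$

Hence $\bigcup_{n\in Z}J_n\in I$. By (1.7), $I$ is fat. QED

Case (C) needs two further ideals. A *predictor* is a function $\pi:2^{<\omega}\to\{0,1,*\}$, where $*$ stands for abstention. It is *total* if it never abstains. An *error of $\pi$ on* a finite or infinite binary sequence $s$ is an $l\in\operatorname{dom}(s)$ with $\pi(s|l)=1-s(l)$. Put

$$D(\pi)=\{k:\ \pi(r|k)\ne*\},\qquad E(\pi)=\{k:\ \pi(r|k)=1-r(k)\},\qquad e_\pi(k)=|E(\pi)\cap k|.$$

Call $\pi$ *safe* if $E(\pi)=\emptyset$. Let $I_0$ consist of the sets almost contained in $D(\pi)$ for some safe $\pi\in M$.

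**Lemma 2.3.** *$I_0$ is a $P$-ideal.*

**Proof.** If $\pi$ is safe and $D(\pi)$ is cofinite, then $r$ is recursive in $\pi$. Since $r\notin M$, we have $\omega\notin I_0$.

Given countably many safe predictors from $M$, take a list $\langle\pi_i:i<\omega\rangle\in M$ of predictors containing them. The list may contain unsafe predictors as well. As $M$ is dominating, there is a strictly increasing $g\in M$ such that

$$g(i)>\min E(\pi_i)\quad\text{whenever } \pi_i \text{ is not safe}.$$

Say that $i$ is *trusted at* $s\in2^k$ if $g(i)\le k$ and $\pi_i$ has no error on $s$. Let $\pi(s)=\pi_i(s)$ for the least $i$ trusted at $s$ with $\pi_i(s)\ne*$. If there is no such $i$, let $\pi(s)=*$. Then $\pi\in M$.

The indices trusted at $r|k$ are exactly those $i$ for which $g(i)\le k$ and $\pi_i$ is safe. Hence $\pi$ is safe, and $D(\pi_i)\setminus g(i)\subseteq D(\pi)$ for each safe $\pi_i$. This gives (1.1) and closure under finite unions. QED

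**Lemma 2.4.** *In case (C), for every gauge $u$ there is a total predictor $\pi\in M$ with $e_\pi\le_*u$.*

**Proof.** Apply (C) to $2^u$ to get a measure $\nu\in M$ with $2^{u(k)}\nu_k\to\infty$. Let $\pi(s)=0$ if $\nu([s^\frown0])\ge\nu([s^\frown1])$, and $\pi(s)=1$ otherwise. For $k\in E(\pi)$ we have $\nu_{k+1}\le\nu_k/2$. Thus $\nu_k\le\nu_0\,2^{-e_\pi(k)}$, and so $u(k)-e_\pi(k)\to\infty$. QED

**Lemma 2.5.** *In case (C) there is a fat $P$-ideal.*

**Proof.** If $I_0$ is fat, we are done. Otherwise, by (1.7), there is a partition $\langle J_n\rangle\in M$ such that

$$\text{for no safe } \pi\in M \text{ does } D(\pi) \text{ include infinitely many } J_n. \tag{$\dagger$}$$

Let $h(k)=n+1$ for $k\in J_n$. Call a predictor $\pi$ *good* if it is total, belongs to $M$, and $e_\pi=o(h)$. Good predictors exist by Lemma 2.4. Let $F$ be generated by the cofinite sets and the sets $E(\pi)$, for good $\pi$. We show that the dual of $F$ is a fat $P$-ideal.

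*$F$ is proper.* Let $\pi_0,\ldots,\pi_m$ be good. Let $\pi(s)$ be the common value of the $\pi_i(s)$ if they all agree, and $*$ otherwise. Then

$$E(\pi)=\bigcap_{i\le m}E(\pi_i),\qquad \omega\setminus D(\pi)\subseteq\bigcup_{i\le m}E(\pi_i).$$

The union on the right meets at most $\sum_{i\le m}e_{\pi_i}(j_N)=o(N)$ of the intervals $J_0,\ldots,J_{N-1}$. So $D(\pi)$ includes infinitely many $J_n$. If $E(\pi)$ were finite, changing finitely many values of $\pi$ to $*$ would give a safe predictor in $M$ contradicting $(\dagger)$. Thus $\bigcap_{i\le m}E(\pi_i)$ is infinite.

*The dual of $F$ satisfies (1.3).* Let $K_n=[k_n,k_{n+1})$ be a partition in $M$. Define a gauge by

$$u(k)=\left\lceil\sqrt{\min(h(k),n+1)}\,\right\rceil\quad\text{for } k\in K_n,$$

and take $\pi$ as in Lemma 2.4. Then $\pi$ is good. For large $n$, the set $E(\pi)$ meets at most $\lceil\sqrt{n+1}\,\rceil$ of the intervals $K_0,\ldots,K_{n-1}$. So $\omega\setminus E(\pi)$ includes infinitely many $K_n$, and (1.7) applies.

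*$F$ is a $P$-filter.* It suffices to find a member of $F$ almost contained in $E(\pi)$ for each of countably many given good predictors $\pi$. Take a list $\langle\pi_i:i<\omega\rangle\in M$ of total predictors which contains them and in which $\pi_0$ is good.

By (1.6) there is a gauge $u$ such that $u\le_*h/(1+e_{\pi_i})$ whenever $\pi_i$ is good. Put

$$b(k)=\max_{l\le k}\lceil h(l)/u(l)\rceil.$$

Then $b\in M$ is nondecreasing, $b=o(h)$, and $e_{\pi_i}\le_*b$ for each good $\pi_i$. By (1.6) again, there is a gauge $m\le_*\sqrt{h/(b+1)}$. Thus

$$m\cdot(b+1)=o(h).$$

Say that $i$ is *active at* $s\in2^k$ if $i<m(k)$ and $\pi_i$ has at most $b(k)$ errors on $s$. Define a total predictor $\pi\in M$ by

$$\pi(s)=\begin{cases}\pi_0(s)&\text{if } \pi_i(s)=\pi_0(s) \text{ for all } i \text{ active at } s,\\ 1-\pi_0(s)&\text{otherwise.}\end{cases}$$

If $l\in E(\pi)\setminus E(\pi_0)$, then $l\in E(\pi_i)$ for some $i$ active at $r|l$. For a fixed $i$ there are at most $b(k)+1$ numbers $l<k$ such that $l\in E(\pi_i)$ and $i$ is active at $r|l$, because the last of them is preceded by at most $b(k)$ errors of $\pi_i$. Only indices $i<m(k)$ can be active below $k$. Therefore

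$$e_\pi(k)\le e_{\pi_0}(k)+m(k)(b(k)+1)=o(h(k)).$$

So $\pi$ is good, and $E(\pi)\cap E(\pi_0)\in F$.

If $k\in E(\pi)\cap E(\pi_0)$, then $\pi(r|k)=\pi_0(r|k)$. Hence every $\pi_i$ with $i$ active at $r|k$ agrees with $\pi_0$ there, and so errs at $k$. If $\pi_i$ is good, then $i$ is active at $r|k$ for almost all $k$. Consequently $E(\pi)\cap E(\pi_0)\subseteq_*E(\pi_i)$ for every good $\pi_i$. QED

**2.6. Theorem.** *If some unbounded ground omits a real, then $\omega^*$ contains a fat closed $P$-set. Equivalently, there is a non-meager $P$-filter.*

**Proof.** Let $M$ be such a ground. If $M$ is dominating, apply Lemmas 2.1, 2.2 and 2.5.

Otherwise we use the standard argument for $\mathfrak b<\mathfrak d$. Take an increasing $g$ which no member of $M$ dominates. For increasing $f\in M$, the set

$$A_f=\{k:\ f(k)<g(k)\}$$

is infinite, and $f\le_*f'$ implies $A_{f'}\subseteq_*A_f$. By (1.4), countably many functions from $M$ have a common increasing bound in $M$. So the sets $A_f$, together with the cofinite sets, generate a $P$-filter.

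If its dual failed (1.3) for a partition $\langle J_n\rangle$, then every $A_f$ would meet almost all $J_n$. We would have $f(k)\le g(j_{n+2})$ for all large $n$ and all $k\in J_n$. Then $M$ would be bounded, a contradiction. QED

Applying the theorem to the reals of the ground model, we obtain:

**2.7. Corollary.** *Over an arbitrary model of ZFC, a proper forcing which adds a real and adds no dominating real forces that there is a fat closed $P$-set.*

This covers every proper $\omega^\omega$-bounding forcing that adds a real, such as the iteration in [F-S-Z], or the addition of a single random real. Dominating reals do not help either, as long as they are added along a chain.

**2.8. Corollary.** *Suppose that the set of reals is the union of an increasing chain $\langle M_\alpha:\alpha<\delta\rangle$ of grounds, where $\operatorname{cf}\delta>\omega$ and each $M_\alpha$ omits a real. Then there is a fat closed $P$-set.*

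**Proof.** If some $M_\alpha$ is dominating, use Theorem 2.6. Otherwise the chain is a pathway, and the following argument from [C] gives a $P$-point.

Passing to a cofinal subchain, choose increasing $g_\alpha\in M_{\alpha+1}$ dominated by no member of $M_\alpha$. Construct an increasing chain of nonprincipal ultrafilters $U_\alpha$ of the algebras $\mathcal P(\omega)\cap M_\alpha$ such that $U_{\alpha+1}$ contains

$$\bigcap_n\big(A_n\cup[0,g_\alpha(n))\big)$$

for each sequence $\langle A_n\rangle\in M_\alpha$ of members of $U_\alpha$.

To check that this is possible, take $B\in U_\alpha$ and finitely many such sequences. Let $f(n)$ be the least $k\ge n$ which lies in $B$ and in the terms of index $\le n$ of all these sequences. Then $f\in M_\alpha$, so $f(n)<g_\alpha(n)$ for infinitely many $n$. For these $n$, the number $f(n)$ lies in $B$ and in each of the corresponding intersections.

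Since $\operatorname{cf}\delta>\omega$, the union of the $U_\alpha$ is a $P$-point. Its dual ideal contains the union of the even intervals or of the odd intervals of any partition, so it is fat. QED

**2.9. Corollary.** *If $\mathfrak d\le\kappa<\mathfrak c$ and $\operatorname{cof}([\kappa]^\omega)=\kappa$, then there is a fat closed $P$-set.*

**Proof.** Build an increasing continuous chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of sets of reals, each of size $\kappa$, with $M_0$ dominating. Given $M_\alpha$, take a cofinal subfamily of $[M_\alpha]^\omega$ of size $\kappa$ and enumerate each of its members by a single real. Let $M_{\alpha+1}$ be the arithmetical closure of $M_\alpha$ together with these reals. The union of the chain is a dominating ground of size $\kappa<\mathfrak c$, so Theorem 2.6 applies. QED

The condition in [J-M-P-S] is the case $\kappa=\mathfrak d$. Allowing larger $\kappa$ makes Shelah's pcf bounds applicable, so that no assumption on cofinalities is needed in the following.

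**2.10. Corollary.** *If $\mathfrak d<\aleph_{\omega_1}$ and $\mathfrak c\ge\aleph_{\omega_4}$, then there is a fat closed $P$-set.*

**Proof.** We use these theorems of Shelah (see [A-M]), for an interval $A$ of regular cardinals with $|A|<\min A$:

1. $\operatorname{pcf}A$ is an interval of regular cardinals, has a largest element, and has size at most $|A|^{+3}$;
2. $\operatorname{pcf}B\subseteq\operatorname{pcf}A$ whenever $B\subseteq\operatorname{pcf}A$ and $|B|<\min B$;
3. if $\lambda$ is singular, $A$ consists of the regular cardinals in $(\chi,\lambda)$, and $|A|\le\chi$, then $\operatorname{cof}([\lambda]^\chi)=\max\operatorname{pcf}A$.

Take a countable limit ordinal $\delta$ with $\mathfrak d\le\aleph_\delta$. Let $A$ consist of the regular cardinals in $(\aleph_4,\aleph_\delta)$, and put $\kappa=\max\operatorname{pcf}A$. By 1, we have $\aleph_\delta<\kappa<\aleph_{\omega_4}$.

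Let $\lambda$ be singular with $\aleph_\delta\le\lambda<\kappa$. The regular cardinals in $(\aleph_4,\lambda)$ form a subset of $\operatorname{pcf}A$ of size at most $\aleph_3$. By 2 and 3,

$$\operatorname{cof}([\lambda]^\omega)\le\operatorname{cof}([\lambda]^{\aleph_4})\cdot\operatorname{cof}([\aleph_4]^\omega)\le\kappa.$$

The same bound holds below $\aleph_\delta$ by monotonicity. It follows for regular $\lambda\le\kappa$ by induction, since countable subsets of an uncountable regular cardinal are bounded. So $\operatorname{cof}([\kappa]^\omega)=\kappa$, and Corollary 2.9 applies. QED

Combining these results with [J-M-P-S], a model without fat $P$-sets must satisfy

$$\mathfrak t<\mathfrak b=\mathfrak d<\mathfrak c\qquad\text{and}\qquad\operatorname{cof}([\kappa]^\omega)>\kappa\ \text{ whenever }\ \mathfrak d\le\kappa<\mathfrak c.$$

Moreover, every ground in it is either bounded or contains all the reals. In particular, for $\mathfrak d=\aleph_{\omega+1}$ and $\operatorname{cof}([\aleph_\omega]^\omega)=\aleph_{\omega+2}$, the only value of the continuum not excluded is $\aleph_{\omega+2}$. We do not know whether such a model exists.
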